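# Least Thrust for Constant-Arm and Equal-Arm Gravitational Wave Detection in Space

Claude

*Autonomous unpublished manuscript*

**Abstract**
We determine the least acceleration that holds the arms of a space interferometer at constant length $L$ near a circular Kepler orbit of radius $R$ and mean motion $n$. For an equilateral triangle it is $0.1367\,n^2L^2/R$ (rms). A mirror-symmetric Michelson formation needs only $0.0126\,n^2L^3/R^2$, which is optimal for a geodesic vertex. Its opening angle sweeps through zero, and we prove that passage through a collinear configuration is unavoidable at this thrust level. In the field of the Sun, Moon and planets, the same symmetry keeps two AMIGO arms exactly equal, though not constant, with less than 0.1 nm/s². The published constant-arm design needs up to 15 nm/s².

Gravitational wave (GW) astronomy began with the ground-based observation of black hole and neutron star mergers [1, 2]. The mid-frequency band (0.1–10 Hz), between the ground detectors and LISA [3], has yet to be opened; Ni [4] reviews its sources and detector concepts. Among the space concepts, DECIGO [5] and B-DECIGO use Fabry–Perot arms of fixed length. AMIGO [6] has a constant equal-arm option that would dispense with time delay interferometry (TDI). In each case the proof masses must be pushed off their geodesics, and the size of this push governs the actuation requirement.

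The linear theory of relative orbits is due to Hill and to Clohessy and Wiltshire [7]. Dhurandhar et al. [8] used it to show that formations in the planes tilted by ±60° are rigid to first order. Nayak et al. [9] derived the second-order equations and minimized the resulting flexing of the free triangle, which remains of order $L^2/R$. Ni, Wang and Wu [6, 10] computed the thrust that makes two spacecraft follow a geodesic third. They found up to 15 nm/s² for AMIGO, 0.2 nm/s² for DECIGO and 2.5 μm/s² for LISA and TAIJI. Ni [11] later noted that the DECIGO value is within the range of LISA Pathfinder, while the AMIGO value is not. Ito [12] gave an analytic treatment of geocentric formations, in which the nonlinear part of gravity is cancelled by thrust. The L-shaped IndIGO-D [13] also flexes at order $L^2/R$. These works prescribe the trajectories or minimize the free flexing. To our knowledge, none gives the least thrust or a Michelson formation that escapes the $L^2$ law.

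We first consider the field of a point mass $GM=n^2R^3$. Let $\mathbf u_j$ be the thrust acceleration of spacecraft $j$. Let $U$ be the largest of the three rms values of $|\mathbf u_j|$ over $K\ge8$ orbital periods.

Our lower bounds apply to any family of motions in which $L/R\to0$, the initial osculating semimajor axes tend to $R$, and the initial eccentricities tend to zero at any rate. No periodicity, symmetry or orientation is assumed. The numerical lower bounds hold up to a factor $1-O(1/K)-o(1)$, with $K$ fixed as $L/R\to0$.

***Result 1 (triangle).*** *Three arms of constant length $L$ require*
$$U\ge c_\triangle\,\frac{n^2L^2}{R},\qquad c_\triangle=\frac1{12}\Big(\frac{888417}{329984}\Big)^{1/2}\approx0.1367 .$$
*A periodic motion attains this value up to a factor $1+O(L/R)$.*

***Result 2 (mirror formation).*** *For small $L/R$ there is a collision-free periodic formation with a geodesic vertex, two arms of exactly constant length $L$, and*
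$$U\le0.01261\,\frac{n^2L^3}{R^2}.$$
*To leading order its opening angle $\gamma$ obeys $\sin(\gamma/2)=(\sqrt3/2)|\cos nt|$.*

***Result 3 (optimality).*** *Let two arms from a common vertex have constant length $L$, and fix $s_0>0$.*

*(a) If $\sin\gamma\ge s_0$ at some time and the vertex is geodesic, then $U\ge0.01257\,n^2L^3/R^2$. If the vertex also thrusts, half of this bound holds.*

*(b) If $\sin\gamma\ge s_0$ at all times, then $U/(n^2L^2/R)$ cannot tend to zero.*

The last result holds in the Newtonian field of any set of moving point masses $M_i$. Fix a reference plane. Let $d_i$ and $\beta_i$ be the distance and latitude of body $i$ as seen from a geodesic vertex.

***Result 4 (equal arms in the solar system).*** *For any $0<\psi<\pi$, the two arms can be kept at exactly the same length $\ell(t)<\min_i d_i$, with the end spacecraft at least $2\ell\sin(\psi/2)$ apart, using*
$$|\mathbf u_2|=|\mathbf u_3|\le\frac32\,\ell\sum_i GM_i\,(2|\beta_i|+\psi)\,\frac{d_i(d_i+\ell)}{(d_i-\ell)^5}.\tag{1}$$
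*For AMIGO, under the orbit conditions stated with Table 1, this is below 0.1 nm/s² throughout 600 days.*

For Results 1–3 we set $n=R=1$ and use radial, along-track and normal coordinates $\boldsymbol\rho=(x,y,z)$ about a circular orbit. The equation of motion is [9]
$$\mathcal L\boldsymbol\rho\equiv(\ddot x-2\dot y-3x,\ \ddot y+2\dot x,\ \ddot z+z)=\mathbf F(\boldsymbol\rho)+\mathbf u+O(|\boldsymbol\rho|^3),\tag{2}$$
where $\mathbf F=\big(-3x^2+\tfrac32(y^2+z^2),\,3xy,\,3xz\big)$. The operator $\mathcal L$ is formally self-adjoint. The solutions of $\mathcal L\mathbf h=0$ are
$$\mathbf h_q=\big(\nu-\mathrm{Re}\,Ee^{it},\ \ \lambda-\tfrac32\nu t+2\,\mathrm{Im}\,Ee^{it},\ \ \mathrm{Re}\,Ze^{it}\big).\tag{3}$$
Here $q=(\nu,\lambda,E,Z)$ lists the offsets in semimajor axis, mean longitude, complex eccentricity and complex inclination.

A constant $|\mathbf h_q|$ requires $\nu=0$. In that case
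$$|\mathbf h_q|^2=\lambda^2+\tfrac52|E|^2+\tfrac12|Z|^2+4\lambda\,\mathrm{Im}\,Ee^{it}+\tfrac12\mathrm{Re}\,(Z^2-3E^2)e^{2it}.\tag{4}$$
An arm of constant length is therefore either *along-track* ($E=Z=0$) or a *cartwheel* ($\lambda=0$, $Z=\pm\sqrt3E$, length $2|E|$).

Write $[\boldsymbol\xi]_k(t)=(\xi_x\cos kt,\ \xi_y\sin kt,\ \xi_z\cos kt)$, which has mean square $|\boldsymbol\xi|^2/2$. Then $\mathcal L[\boldsymbol\xi]_k=[H_k\boldsymbol\xi]_k$, with
$$H_k=-\begin{pmatrix}k^2+3&2k&0\\2k&k^2&0\\0&0&k^2-1\end{pmatrix}.$$
Put $\mathbf a=(-1,2,\sqrt3)$ and $\mathbf b=(-1,-2,\sqrt3)$, so that $\hat{\mathbf n}=\frac12[\mathbf a]_1$ is a unit cartwheel. We need the following values of $\mathbf a_k=H_k^{-1}\mathbf a$ and $\mathbf b_k=H_k^{-1}\mathbf b$:
$$\begin{aligned}
\mathbf a_2&=(12,-18,-4\sqrt3)/12,&\mathbf b_2&=(-4,10,-4\sqrt3)/12,\\
&&\mathbf b_3&=(-3,18,-9\sqrt3)/72,\\
\mathbf a_4&=(32,-46,-16\sqrt3)/240,&\mathbf b_4&=(0,30,-16\sqrt3)/240,\\
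\mathbf a_5&=(45,-66,-25\sqrt3)/600,&\mathbf b_5&=(5,46,-25\sqrt3)/600.
\end{aligned}\tag{5}$$

*Construction of the triangle.* Let $A=L/\sqrt{12}$, $\tau_j=t+2\pi j/3$ and $\mathbf h_j=[\mathbf a]_1(\tau_j)$. The points $A\mathbf h_j$ form the usual triangle of side $L$, and
$$\mathbf F([\mathbf a]_1)=\big(\tfrac{15}4,0,-\tfrac{3\sqrt3}2\big)+\big[\big(-\tfrac94,-3,-\tfrac{3\sqrt3}2\big)\big]_2 .$$
Apply the thrust $\mathbf u_j^*=A^2([\mathbf v_2]_2+[\mathbf v_4]_4)(\tau_j)$. The second-order displacement is then
$$\boldsymbol\delta_j^*=A^2\Big\{\big(-\tfrac54,0,-\tfrac{3\sqrt3}2\big)+[\boldsymbol\xi_2]_2+[\boldsymbol\xi_4]_4\Big\}(\tau_j),$$
with $\boldsymbol\xi_2=(-\frac14,1,\frac{\sqrt3}2)+H_2^{-1}\mathbf v_2$ and $\boldsymbol\xi_4=H_4^{-1}\mathbf v_4$.

With $\tau=\tau_j+\pi/3$, the product formulas for sines and cosines give
$$(\mathbf h_{j+1}-\mathbf h_j)\cdot(\boldsymbol\delta^*_{j+1}-\boldsymbol\delta^*_j)=\tfrac32A^2\big\{\mathbf a\!\cdot\!\boldsymbol\xi_2\cos\tau-(\mathbf b\!\cdot\!\boldsymbol\xi_2+\mathbf a\!\cdot\!\boldsymbol\xi_4)\cos3\tau+\mathbf b\!\cdot\!\boldsymbol\xi_4\cos5\tau\big\}.$$
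Without thrust this reproduces the 15:1 ratio of flexing harmonics found in [9]. It vanishes when
$$\mathbf a_2\cdot\mathbf v_2=-\tfrac{15}4,\qquad\mathbf b_2\cdot\mathbf v_2+\mathbf a_4\cdot\mathbf v_4=\tfrac14,\qquad\mathbf b_4\cdot\mathbf v_4=0.\tag{6}$$

The solution of least norm has the form
$$\mathbf v_2=\mu_1\mathbf a_2+\mu_2\mathbf b_2,\qquad\mathbf v_4=\mu_2\mathbf a_4+\mu_3\mathbf b_4.\tag{7}$$
The part of $\mathbf a_4$ orthogonal to $\mathbf b_4$ has squared norm $80/1251$. Eliminating $\mu_3$ therefore leaves
$$\begin{pmatrix}\frac{43}{12}&-\frac54\\[2pt]-\frac54&\frac{41}{36}+\frac{80}{1251}\end{pmatrix}\begin{pmatrix}\mu_1\\\mu_2\end{pmatrix}=\begin{pmatrix}-\frac{15}4\\[2pt]\frac14\end{pmatrix}.$$
Hence $\mu_1\approx-1.5279$, $\mu_2\approx-1.3800$ and $|\mathbf v_2|^2+|\mathbf v_4|^2=888417/164992$. The rms thrust is $c_\triangle L^2$.

The remaining errors in the arm lengths are smooth, periodic and $O(L^3)$. Projecting onto the nearest equilateral triangle of side $L$ removes them and changes the thrust by $O(L^3)$. This proves attainment in Result 1.

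For comparison, cancelling all of $\mathbf F$ on this triangle, which is the prescription of [12], costs $0.466\,L^2$. That is 3.4 times as much.

*Construction of the mirror formation.* Take two Kepler orbits with unit semimajor axis, equal mean longitude and eccentricities $\pm e$ along a common apse line. Their in-plane coordinates are $(X_0\pm X_1,\ Y_0\pm Y_1)$, where the standard elliptic expansions [14] give
$$\begin{aligned}
X_0&=\cos t+\tfrac38e^2(\cos3t-\cos t)+O(e^4),\\
X_1&=\tfrac e2(\cos2t-3)+\tfrac{e^3}3(\cos4t-\cos2t)+O(e^5),\\
Y_1&=\tfrac e2\sin2t+e^3\big(\tfrac13\sin4t-\tfrac5{12}\sin2t\big)+O(e^5).
\end{aligned}$$
Tilt the orbits about the $Y$ axis by $\pm\arcsin s$, with $s=O(e)$. Their distance $D$ satisfies $D^2/4=(1-s^2)X_1^2+Y_1^2+s^2X_0^2$, so
$$\begin{aligned}
\frac{D^2}4={}&\frac{5e^2+s^2}2+\frac{s^2-3e^2}2\cos2t+e^4\Big(-\frac38+\frac43\cos2t-\frac{23}{24}\cos4t\Big)\\
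&+s^2e^2\Big(-\frac{11}4+\frac32\cos2t+\frac14\cos4t\Big)+O(e^6).
\end{aligned}\tag{8}$$

Choose $e=L/4+O(L^3)$ and $s=\sqrt3L/4+O(L^3)$. The separation is then $L\hat{\mathbf n}+O(L^3)$. The $O(L^3)$ freedom in $e$ and $s$ adjusts the constant and $\cos2t$ terms of (8) independently at order $L^4$. The only other term of that order in $D^2$ is
$$-\tfrac56e^4\cos4t\simeq-2Lf\cos4t,\qquad f=\frac{5L^3}{3072}.\tag{9}$$
This arm thus has no second-order flexing, and its third-order flexing has amplitude $f$.

Place the vertex on the first orbit. Displace spacecraft 2 from the second orbit by $\boldsymbol\delta=[H_3^{-1}\mathbf v_3]_3+[H_5^{-1}\mathbf v_5]_5$, with $\mathbf v_3,\mathbf v_5=O(L^3)$. This takes the thrust $[\mathbf v_3]_3+[\mathbf v_5]_5+O(L^4)$. Since
$$\hat{\mathbf n}\cdot[\boldsymbol\xi]_k=\tfrac14\{\mathbf a\cdot\boldsymbol\xi\cos(k-1)t+\mathbf b\cdot\boldsymbol\xi\cos(k+1)t\},$$
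the fourth and sixth harmonics of the length vanish when
$$\mathbf b_3\cdot\mathbf v_3+\mathbf a_5\cdot\mathbf v_5=4f,\qquad\mathbf b_5\cdot\mathbf v_5=0.$$
The second harmonic is absorbed in $e$ and $s$. The least mean square thrust satisfying these two conditions is $8f^2/J'$, where
$$J=|\mathbf b_3|^2+|\mathbf a_5|^2=\frac19+\frac{8256}{360000}\approx0.134044,\qquad J'=J-\frac{(\mathbf a_5\cdot\mathbf b_5)^2}{|\mathbf b_5|^2}\approx0.133438.\tag{10}$$
The rms thrust is therefore $0.012602\,L^3$ to the digits shown. Rescaling the arm vector $\boldsymbol\rho(t)$ to length exactly $L$ changes the thrust only at higher order.

A second arm is obtained by symmetry. Let $\sigma$ be the reflection in the orbital plane of the vertex, and put spacecraft 3 at $\mathbf r_1+\sigma\boldsymbol\rho$. Gravity is invariant under $\sigma$, so this arm needs just the reflected thrust. The two arms turn in the planes tilted by +60° and −60°, which gives the stated $\gamma$.

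Exact mirror images would meet twice per orbit. To prevent this, take the second arm to be $\sigma\mathcal R_{-\epsilon}\,\boldsymbol\rho(t+\epsilon)$ in inertial axes, where $\mathcal R_\theta$ is the rotation by $\theta$ in the plane of the vertex orbit. Its length is still exactly $L$. Since $\mathcal R_{-\epsilon}\mathbf r_1(t+\epsilon)=\mathbf r_1(t)+O(L\epsilon)$, its thrust changes by $O(L^2\epsilon)$.

In the rotating frame the in-plane part of the arm is $L(-\frac12\cos t,\sin t)+O(L^2)$, with speed at least $L/2-O(L^2)$. The end spacecraft therefore stay at least $(1-o(1))L\epsilon/2$ apart. Any $0<\epsilon=o(L)$ completes the proof of Result 2.

*Test functions for the lower bounds.* We use the standard duality method of minimum-norm control. It requires test functions that vanish at both ends of the time interval.

Let $B$ be the threefold convolution of the unit-mass box function of width $2\pi$. Its Fourier transform has triple zeros at the nonzero integers. Within the time interval, let $\chi$ rise from 0 to 1 with $\dot\chi=B$, stay at 1, and fall back in the same way. Its integral is $T=2\pi K+O(1)$. Integration by parts gives
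$$\int\chi\,t^me^{ikt}\,dt=0\qquad(m=0,1,2;\ k=\pm1,\pm2,\dots).\tag{11}$$

Let $\boldsymbol\Lambda$ be a trigonometric polynomial with harmonics $|k|\ge2$ only. Let $\mathbf g_{t'}$ be the solution (3) that has the same position and velocity as $\boldsymbol\Lambda$ at time $t'$. Define
$$\widetilde{\boldsymbol\Lambda}(t)=\int_{-\infty}^t\dot\chi(t')\,\{\boldsymbol\Lambda(t)-\mathbf g_{t'}(t)\}\,dt',\qquad\text{so that}\qquad\mathcal L\widetilde{\boldsymbol\Lambda}=\chi\,\mathcal L\boldsymbol\Lambda.\tag{12}$$
As a function of $t'$, $\mathbf g_{t'}(t)$ contains only terms $e^{ikt'}$ and $t'e^{ikt'}$ with $k\ne0$. Each complete ramp of $\chi$ integrates these to zero. Hence $\widetilde{\boldsymbol\Lambda}$ equals $\boldsymbol\Lambda$ on the plateau and vanishes outside the support of $\chi$. On the ramps it is bounded independently of $K$.

*Structure of an arm with small thrust.* In each lower bound we may assume $U=O(L^2)$ and pass to subsequences. Error constants may depend on $K$, except in the terms written $O(1/K)$.

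By Gronwall's inequality each spacecraft stays within $O(U)$ of its initial Kepler orbit. The distance $D$ between the two Kepler orbits of an arm thus obeys
$$D^2=L^2+O(LU).\tag{13}$$
Choose units and axes in which the two orbits have mean semimajor axis 1, opposite initial mean longitudes and opposite inclinations. Let $M\to0$ be their mean complex eccentricity, and let $q$ be the difference of their elements. The map $q\mapsto\mathbf h_q$ is injective, so $q=O(L)$.

The function $D^2$ is analytic in the elements and even in $q$. Therefore
$$D^2=|\mathbf h_q|^2+P(M,q)+Q(q)+O(|M|^2L^2+|M|L^4+L^6),\tag{14}$$
where $P$ is linear in $M$ and quadratic in $q$, and $Q$ is quartic in $q$. By (13) and (14), $\mathbf h_q/L$ tends to a unit along-track arm or a unit cartwheel.

Suppose that it tends to a cartwheel, and let $q_0$ be the nearest cartwheel of length $L$. At $q_0$ the quantities $\nu$, $\lambda$, $Z^2-3E^2$ and $|E|$ change $|\mathbf h_q|^2$ by independent functions of time. These are a secular term and the harmonics 1, 2 and 0 in (4). It follows that
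$$q-q_0=O(U+|M|L+L^3).\tag{15}$$

At $q_0$, time enters $D^2$ only through $Me^{it}$, $Ee^{it}$ and $Ze^{it}$. So $P$ has only harmonics 1 and 3, and $Q$ has only harmonics 0, 2 and 4. The fourth harmonic of $Q$ is (9), once the time origin makes $E$ positive.

To find the third harmonic of $P$, note that the second-order, second-harmonic displacement of a Kepler orbit is
$$\big(\tfrac12\mathrm{Re}\,E_j^2e^{2it},\ \tfrac14\mathrm{Im}\,E_j^2e^{2it},\ \tfrac12\mathrm{Re}\,Z_jE_je^{2it}\big),$$
plus terms in $Z_j^2$ that are the same for both orbits. Put $E_j=M\pm E/2$ and $Z_j=\pm Z/2$, subtract, and take the scalar product with $2\mathbf h_{q_0}$. The third harmonic is
$$2\big(-\tfrac12-\tfrac12+\tfrac34\big)\,\mathrm{Re}\,ME^2e^{3it}=-\tfrac12\mathrm{Re}\,ME^2e^{3it}.$$

By (15), replacing $q$ with $q_0$ in $P$ and $Q$ leaves a total error $o(|M|L^2+L^4)$ in (14). By (11), integration against $\chi e^{-3it}$ or $\chi\cos4t$ annihilates $|\mathbf h_q|^2$ exactly, for every $q$. The first integration, together with (13) and (15), gives
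$$M=O(U/L)+o(L^2),\qquad q-q_0=O(U+L^3).\tag{16}$$
The second then gives
$$\int\chi\,D^2\cos4t\,dt=-LfT+o(LU+L^4).\tag{17}$$

*Proof of Result 3.* Two along-track arms are collinear in the limit. In case (a), one arm is therefore a cartwheel, and we may assume $U=O(L^3)$.

Let $\boldsymbol\delta=O(U)$ be the departure of this arm from its Kepler value, and let $\mathbf w$ be the difference of the thrusts at its ends. Then $\mathcal L\boldsymbol\delta=\mathbf w+o(L^3)$ and $L^2=D^2+2L\,\hat{\mathbf n}\cdot\boldsymbol\delta+o(L^4)$.

Take $\boldsymbol\Lambda=\frac14([\mathbf b_3]_3+[\mathbf a_5]_5)$. It satisfies $\mathcal L\boldsymbol\Lambda=\hat{\mathbf n}\cos4t$ and has mean square $J/32$. Equations (12) and (17) give
$$\int\widetilde{\boldsymbol\Lambda}\cdot\mathbf w\,dt=\int\chi\,\hat{\mathbf n}\cdot\boldsymbol\delta\,\cos4t\,dt+o(L^3)=\tfrac12fT+o(L^3).$$
By the Cauchy–Schwarz inequality, the rms of $\mathbf w$ is at least $f\sqrt{8/J}\approx0.012574\,L^3$, up to the factor $1-O(1/K)-o(1)$. This rms is at most $U$ for a geodesic vertex and at most $2U$ in general, which proves (a).

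For (b), suppose that $U=o(L^2)$. By (16), every cartwheel arm has $M=o(L)$, so its $E$ is $-2$ times the complex eccentricity of the vertex, up to $o(L)$. Two cartwheel arms therefore have the same $E$ in the limit. They coincide or are mirror images, and in both cases they are collinear when $z=0$. A cartwheel is also collinear with an along-track arm when $z=0$, and two along-track arms are always collinear. Each possibility contradicts $\sin\gamma\ge s_0$.

*Proof of the lower bound in Result 1.* An along-track arm becomes collinear with any other arm at some time, so all three arms are cartwheels. Their $E$ values sum to zero, and so do their $Z$ values. This forces a common sign in $Z=\pm\sqrt3E$, which we take to be positive.

By (16), with a suitable reference circle, time origin and labelling, the positions are
$$\boldsymbol\rho_j=\mathbf c+A\mathbf h_j+\boldsymbol\delta_j^*+\boldsymbol\eta_j,\qquad\boldsymbol\eta_j=O(L^2).$$
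Here $\mathbf c=O(L)$ is a common solution (3) with only $E$ nonzero. The arms are constant, so at each instant $(\boldsymbol\eta_j)$ is within $O(L^3)$ of an infinitesimal rigid motion of the triangle.

Equation (2) gives
$$\mathcal L(\boldsymbol\eta_j-\mathbf p_j)=\mathbf u_j-\mathbf u_j^*+O(L^3),\qquad\text{where}\qquad\mathcal L\mathbf p_j=\mathbf F(\mathbf c+A\mathbf h_j)-\mathbf F(A\mathbf h_j).$$
The last forcing has only harmonics 0 and 2, and its along-track mean is zero. We may thus take $\mathbf p_j$ periodic. It consists of a part independent of $j$ and of terms proportional to $e^{\pm i\tau_j}e^{\pm it}$.

Let $\mathbf S_j=\mathcal L\mathbf u_j^*$ and $\mathbf m=(-1,-2i,\sqrt3)$. Then $\mathbf h_j=\mathrm{Re}\,\mathbf me^{i\tau_j}$, and (7) gives
$$\mathbf S_j=A^2\,\mathrm{Re}\big\{(\mu_1\mathbf m+\mu_2\bar{\mathbf m})e^{2i\tau_j}+(\mu_2\mathbf m+\mu_3\bar{\mathbf m})e^{4i\tau_j}\big\}.$$
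A sum over $j$ retains only the harmonics of $\tau_j$ that are divisible by 3. Consequently $\sum_j\mathbf S_j=0$, and
$$\sum_j\mathbf h_j\times\mathbf S_j=\tfrac32A^2\mu_2\,\mathrm{Re}\,\{(\mathbf m\times\bar{\mathbf m}+\bar{\mathbf m}\times\mathbf m)e^{3it}\}=0.$$
The $\mathbf S_j$ exert no net force or torque, so $\sum_j\mathbf S_j\cdot\boldsymbol\eta_j=O(L^5)$. Also $\sum_j\mathbf S_j\cdot\mathbf p_j$ has only harmonics 2 and 4, which (11) annihilates.

Applying (12) with $\boldsymbol\Lambda=\mathbf u_j^*$, we obtain
$$\sum_j\int\widetilde{\mathbf u}_j^*\cdot\mathbf u_j\,dt=\sum_j\int\widetilde{\mathbf u}_j^*\cdot\mathbf u_j^*\,dt+O(L^5)=3Tc_\triangle^2L^4\{1+O(1/K)\}+O(L^5).$$
The left side is at most $3Tc_\triangle L^2U\{1+O(1/K)\}$, which completes the proof.

*Proof of Result 4.* We now use inertial axes. Let $\mathbf G(\boldsymbol\rho)$ be the gravitational acceleration at $\mathbf r_1+\boldsymbol\rho$ minus that at $\mathbf r_1$. Let $S$ be the reflection in the reference plane followed by a rotation through $\psi$ about its normal. Put
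$$\mathbf r_2=\mathbf r_1+\boldsymbol\rho,\qquad\mathbf r_3=\mathbf r_1+S\boldsymbol\rho,\qquad\ddot{\boldsymbol\rho}=\tfrac12\{\mathbf G(\boldsymbol\rho)+S^{-1}\mathbf G(S\boldsymbol\rho)\}.$$
The arms are equal, and $|\boldsymbol\rho-S\boldsymbol\rho|\ge2\ell\sin(\psi/2)$. The thrusts are
$$\mathbf u_3=-S\mathbf u_2=\tfrac12\{S\mathbf G(\boldsymbol\rho)-\mathbf G(S\boldsymbol\rho)\}.$$

A body at relative position $\mathbf d$ contributes
$$\mathbf G(\boldsymbol\rho;\mathbf d)=GM\int_0^1\mathcal T(\mathbf d-\zeta\boldsymbol\rho)\,\boldsymbol\rho\,d\zeta,\qquad\mathcal T(\mathbf x)=\frac{3\hat{\mathbf x}\hat{\mathbf x}-1}{|\mathbf x|^3},$$
and $S\mathbf G(\boldsymbol\rho;\mathbf d)=\mathbf G(S\boldsymbol\rho;S\mathbf d)$. Its share of $2\mathbf u_3$ is thus the change in $\mathbf G(S\boldsymbol\rho;\cdot)$ when $\mathbf d$ moves to $S\mathbf d$. This move can be made on the sphere of radius $d$, along a path of length at most $d(2|\beta|+\psi)$.

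The derivative of $\mathcal T$ along a unit vector $\mathbf v$ has norm at most $(3|v_\perp|+6|v_\parallel|)/|\mathbf x|^4$, with components taken relative to $\mathbf x$. On our path $|\mathbf x|\ge d-\ell$ and $|v_\parallel|\le\ell/(d-\ell)$. The norm is therefore at most $3(d+\ell)/(d-\ell)^5$, and summing over the bodies gives (1).

For AMIGO we take the ecliptic as the reference plane and $\psi=10^{-5}$, which gives a clearance of about 100 m. At the middle of a 600-day run, the vertex is given zero heliocentric height and zero vertical velocity. We assume the following throughout the run:

- the vertex stays 0.99–1.01 AU from the Sun;
- it stays at least 0.13 AU from the Earth and the Moon;
- $\ell\le1.05\times10^4$ km.

These conditions describe an ordinary near-circular AMIGO orbit. The 600-day orbit of [6] trails the Earth by 8°–12°, and its arms vary by less than 0.6%.

**Table 1.** Conservative bounds from the planetary and lunar orbits [14]. Here $m_i$ is the mass in solar units, $s_i$ is a lower bound on the distance from both the vertex and the Sun, and $h_i$ is an upper bound on the height above the ecliptic.

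| Body | $m_i$ | $s_i$ (AU) | $h_i$ (AU) |
|---|---|---|---|
| Mercury | 1.7×10⁻⁷ | 0.30 | 0.06 |
| Venus | 2.45×10⁻⁶ | 0.26 | 0.044 |
| Earth | 3.01×10⁻⁶ | 0.13 | 2×10⁻⁵ |
| Moon | 3.7×10⁻⁸ | 0.13 | 3×10⁻⁴ |
| Mars | 3.3×10⁻⁷ | 0.37 | 0.055 |
| Jupiter | 9.55×10⁻⁴ | 3.9 | 0.13 |
| Saturn | 2.9×10⁻⁴ | 7.9 | 0.45 |
| Uranus and Neptune | 9.6×10⁻⁵ | 17 | 1 |

Table 1 gives
$$\sum\frac{m_ih_i}{s_i^3}<9.3\times10^{-6},\quad\sum\frac{m_ih_i}{s_i^4}<2.7\times10^{-5},\quad\sum\frac{m_i}{s_i^3}<0.0016,\quad\sum\frac{m_i}{s_i^4}<0.012 .$$
In units of AU and $1/n$, the heliocentric height $z$ of the vertex obeys
$$\ddot z+z=\Big(1-r^{-3}-\sum m_id_i^{-3}\Big)z+\sum m_iz_i\,(d_i^{-3}-r_i^{-3}),$$
where $r$ and $r_i$ are heliocentric distances and $z_i$ is the height of body $i$. The right side is at most $0.033|z|+9.3\times10^{-6}$ in magnitude. For $|t|\le5.17$ (300 days), the Green function $\sin(t-t')$ has absolute integral below 3.45. Hence
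$$\max|z|\le\frac{3.45\times9.3\times10^{-6}}{1-3.45\times0.033}<3.7\times10^{-5}.$$

All the latitudes satisfy $|\beta_i|\le1.01|z_i-z|/d_i$. Including the Sun, we obtain
$$\sum\frac{m_i|\beta_i|}{d_i^3}\le1.01\,\{3.7\times10^{-5}(0.99^{-4}+0.012)+2.7\times10^{-5}\}<6.7\times10^{-5}.$$
The $\psi$ term adds less than $5.2\times10^{-6}$ to this sum, and the finite-$\ell$ factor in (1) is below 1.004. With $n^2=3.97\times10^{-14}\ \mathrm{s^{-2}}$,
$$|\mathbf u_2|=|\mathbf u_3|<3n^2\ell\times7.3\times10^{-5}<0.1\ \mathrm{nm/s^2},$$
which completes the proof of Result 4.

The tide of the Earth nearly drops out because the Earth lies in the mirror plane. In the freely falling frame of the vertex, the round-trip time of an arm depends only on its length as a function of time. Equal lengths therefore give the common-mode rejection of laser frequency noise that motivates the constant-arm option of AMIGO. The actuation is at least 150 times below the 15 nm/s² of [4, 6], and below the DECIGO value that [11] places within the LISA Pathfinder range.

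Table 2 evaluates the Kepler-field formulas for several missions. In both of our designs the leading-order thrust has only two harmonics, so its peak is at most twice its rms value.

**Table 2.** Leading-order rms acceleration (m/s²) for constant arms in a point-mass field.

| Mission and arm length | Cancelling $\mathbf F$ | Optimal triangle | Mirror formation |
|---|---|---|---|
| LISA, 2.5×10⁶ km | 7.7×10⁻⁷ | 2.3×10⁻⁷ | 3.5×10⁻¹⁰ |
| TAIJI, 3×10⁶ km | 1.1×10⁻⁶ | 3.3×10⁻⁷ | 6.0×10⁻¹⁰ |
| B-DECIGO, 100 km (geocentric, $R=10^5$ km) | 1.9×10⁻⁸ | 5.5×10⁻⁹ | 5.0×10⁻¹³ |
| AMIGO, 10⁴ km | 1.2×10⁻¹¹ | 3.6×10⁻¹² | 2.2×10⁻¹⁷ |

These values are not full mission budgets. Third bodies add terms that are linear in $L$, of order 7 nm/s² for LISA at 20° from the Earth. Such terms exceed the last column in every row, and for AMIGO they exceed the other columns too. Result 4 includes third bodies, but it holds the arms equal and lets their common length vary. We have not determined the least thrust for constant arms in the full solar system.

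The optimal triangle keeps the usual geometry, whereas the mirror formation has instrumental costs. It provides one Michelson channel, its telescopes must steer through ±60° about the orbital plane, and its response vanishes twice per orbit. The sky-averaged low-frequency power response is proportional to $\sin^2\gamma$, whose mean here is 21/32. This is 7/8 of the value for one 60° Michelson channel. By Result 3(b), no constant-arm Michelson formation near a circular orbit can beat the $L^2$ law while staying away from collinearity. Pointing noise, actuation noise and navigation at the close passes remain to be studied.

*With the least thrust now known for the triangle and lowered by a power of $L/R$ in the mirror formation, wide-angle telescope steering becomes a way to reduce proof mass actuation in space GW detection.*
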